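\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}

\begin{document}

\title{Robust hetero-chaos with every unstable dimension in the border-collision normal form.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chaotic attractor is hetero-chaotic if it has dense sets of periodic points with different numbers of unstable directions. For the border-collision normal form, the evidence for such attractors has been numerical and in dimensions two and three. We prove that they occur throughout open regions of parameter space, in every dimension $d\ge2$ for non-invertible maps and every dimension $d\ge3$ for invertible maps. Lebesgue almost every orbit in $\R^d$ has the attractor as its $\omega$-limit set. Periodic points of every possible unstable dimension are dense in the attractor, and it contains robust heterodimensional cycles between any two of these dimensions. The attractor is created from a globally stable fixed point in one border-collision bifurcation. The proof uses no computation.
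\end{abstract}

\section{Attractors with several unstable dimensions}

The {\em index} of a hyperbolic periodic orbit is the dimension of its unstable manifold. An attractor containing orbits of different indices has {\em unstable dimension variability} (UDV), and a transitive attractor in which at least two indices occur densely is {\em hetero-chaotic} \cite{SaSa18}. UDV makes finite-time Lyapunov exponents change sign and obstructs shadowing \cite{DaGr94,KoKa97}.

A {\em heterodimensional cycle} consists of two hyperbolic sets of different indices with connecting orbits in both directions. Bonatti and D\'{\i}az \cite{BoDi96} made such cycles persistent by using {\em blenders}, which are hyperbolic sets whose invariant manifolds intersect more objects than their dimension suggests. Blenders with several central directions can be built from a covering property of iterated function systems \cite{NaPu12,BaKi14}. These constructions design or perturb the map. For a prescribed family, blenders and robust transitivity have recently been verified by computer-assisted methods \cite{CaKr22,HaMc26,CaHa26}. Hetero-chaos has also been proved for certain discontinuous baker maps \cite{SaTa21}.

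Glendinning and Simpson \cite{GlSi22} studied these phenomena in the border-collision normal form (BCNF). They gave numerical evidence for UDV in the non-invertible two-dimensional and invertible three-dimensional cases. They also located a codimension-one heterodimensional cycle, and observed an unstable manifold that appears to be a blender. Glendinning \cite{Gl23} then constructed persistent heterodimensional cycles for planar maps outside the BCNF, by adding a second switching manifold and inserting a tent map near a saddle. There attraction is observed numerically and the density of saddles and repellers is left open. Rigorous work on the BCNF itself has established robust chaos \cite{GhSi22,GhSi24} and attractors that expand in every direction \cite{Gl15}, but to our knowledge not hetero-chaos. Here we prove that the BCNF has robust hetero-chaos, in all dimensions and with all indices.

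\section{The border-collision normal form}

The BCNF approximates a continuous piecewise-smooth map when a fixed point meets a switching manifold \cite{NuYo92,Di03,Si16}. On $\R^d$ it is
\begin{equation}
f(x)=\begin{cases}A_Lx+\mu b,&x_1\le0,\\ A_Rx+\mu b,&x_1\ge0,\end{cases}
\label{eq:bcnf}
\end{equation}
where $b=(1,0,\ldots,0)^{\sf T}$. For $J=L,R$ the matrix $A_J$ has first column $-(a^J_1,\ldots,a^J_d)^{\sf T}$, ones on the superdiagonal, and zeros elsewhere. The $2d$ parameters $a_i^J$ are the coefficients of the characteristic polynomials $\chi_J(\zeta)=\zeta^d+a^J_1\zeta^{d-1}+\cdots+a^J_d$. By scaling, only the sign of $\mu$ matters. The map is invertible if and only if $\chi_L(0)\chi_R(0)>0$.

Hyperbolic sets and hyperbolic periodic orbits are understood to avoid the switching manifold $x_1=0$. When $f$ is non-invertible, unstable spaces are attached to backward orbits, and $W^u(\Gamma)$ consists of the points with some backward orbit converging to $\Gamma$.

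\begin{theorem}\label{th:main}
Let $n\ge2$, and let $d=n$ or $d=n+1$. There is a non-empty open set $\cU\subset\R^{2d}$ of parameter values, for which $f$ is non-invertible if $d=n$ and invertible if $d=n+1$, with the following properties. If $\mu<0$, then $f$ has a globally asymptotically stable fixed point. If $\mu>0$, there is a compact set $\Lambda=f(\Lambda)$ such that:
\begin{enumerate}
\item[(a)] $\omega(x)=\Lambda$ for Lebesgue almost every $x\in\R^d$, and $f$ is topologically mixing on $\Lambda$.
\item[(b)] For each $j=1,\ldots,n$, hyperbolic periodic points of index $j$ are dense in $\Lambda$.
\item[(c)] $\Lambda$ contains transitive hyperbolic sets $\Gamma_1,\ldots,\Gamma_n$ of indices $1,\ldots,n$, varying continuously over $\cU$, with $W^u(\Gamma_i)\cap W^s(\Gamma_j)\cap\Lambda\ne\varnothing$ for all $i,j$.
\item[(d)] $\Lambda$ is the closure of the one-dimensional unstable manifold of a periodic orbit, and contains an $n$-dimensional disc.
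\end{enumerate}
\end{theorem}

By (a), $\Lambda$ is the unique attractor of $f$ in the sense of Milnor \cite{Mi85}. Part (c) gives robust heterodimensional cycles, and (d) is the blender property sought in \cite{GlSi22}. The list of indices cannot be extended. An orbit of index $0$ has an open basin, contrary to (a), and a repelling periodic orbit of a homeomorphism lies in the $\omega$-limit set of no other orbit. Thus $d=2$ and $d=3$ are also the lowest dimensions possible in the two cases.

\begin{corollary}
In Theorem \ref{th:main} let $\mu>0$. There are $c>0$ and $m_0$ such that, for almost every $x$, every $j=2,\ldots,n$ and every $m\ge m_0$, the $j$th largest finite-time Lyapunov exponent over the time interval $[k,k+m]$ exceeds $c$ for infinitely many $k$, and is less than $-c$ for infinitely many $k$.
\end{corollary}

\begin{proof}
Fix periodic points in $\Lambda$ of indices $1$ and $n$. Near each of them $Df^m$ is constant, and its finite-time exponents converge to those of the periodic orbit as $m\to\infty$. By (a), almost every orbit visits both neighbourhoods infinitely often.
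\end{proof}

The set $\cU$ lies near the parameter point
\begin{equation}
\chi_L=\zeta^{d-n}(\zeta^n-\lambda),\qquad
\chi_R=\chi_L+S\zeta^{d-n}\sum_{j=0}^{n-1}g_j\zeta^j,\qquad
g_j=1+\varepsilon\binom{n-j}{2}.
\label{eq:base}
\end{equation}
Here $\kappa=1-\lambda>0$ is small, $\varepsilon>0$ is small given $\kappa$, and $S$ is large given both. For $d=n=2$, in the trace and determinant notation of \cite{GlSi22}, this is
\[
(\tau_L,\delta_L,\tau_R,\delta_R)=\big(0,\,-\lambda,\,-S,\,(1+\varepsilon)S-\lambda\big).
\]

Near \eqref{eq:base} the map has one strongly expanding direction and $n-1$ nearly neutral centre directions. The main step (\S\ref{sec:blocks}) shows that suitable itineraries make the centre coordinates follow prescribed affine maps. It uses a standard device from control theory \cite{Ju97}: a family of vector fields is made to span all directions with positive coefficients. Blenders then come from the covering idea of \cite{BoDi96,NaPu12,BaKi14}. To pass from them to the whole attractor we follow the growth of line segments, as Misiurewicz \cite{Mi80} did for Lozi maps.

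\section{A recurrence with non-negative kicks}

We work in different coordinates. Write $z=p=(p_0,\ldots,p_{n-1})$ if $d=n$, and $z=(p_{-1},p)$ if $d=n+1$. Let $e$ be the last basis vector, and put
\begin{equation}
F(z)=Az+\max(y,0)\,e,\qquad y=S(\nu-\gamma\cdot z),\qquad \nu=\pm1.
\label{eq:F}
\end{equation}
Here $A$ is the companion matrix of $\chi_L$ that shifts the coordinates one place to the left, and $\gamma$ lists the coefficients of $(\chi_R-\chi_L)/S$ in increasing order of degree. The pieces $F_L(z)=Az$ and $F_R(z)=Az+ye$ have characteristic polynomials $\chi_L$ and $\chi_R$.

If $\chi_L$ and $\chi_R$ are coprime, then $\gamma$ annihilates no eigenvector $(1,\zeta,\ldots,\zeta^{d-1})$ of $A$. This is the observability condition, under which an affine change of coordinates with $x_1=y$ turns \eqref{eq:F} into \eqref{eq:bcnf} \cite{Di03,Si16}. Comparing the fixed points of the left pieces gives $\mu=S\nu\chi_L(1)$, which near \eqref{eq:base} has the sign of $\nu$.

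We let $\cU$ consist of the parameters sufficiently close to \eqref{eq:base} for which $\chi_L$ and $\chi_R$ are coprime and, if $d=n+1$, $\chi_L(0)\chi_R(0)>0$. This set is open and non-empty. If $d=n$ then $\chi_L(0)<0<\chi_R(0)$. In both cases $F_L$ and $F_R$ are invertible, so preimages of null sets under $F$ are null.

Let $F_0$ and $A_0$ denote $F$ and $A$ at \eqref{eq:base}. Then $\gamma\cdot z=g\cdot p$, and $F_0$ is the recurrence
\begin{equation}
p_{k+n}=\lambda p_k+\max(y_k,0),\qquad y_k=S\Big(\nu-\sum_{j=0}^{n-1}g_jp_{k+j}\Big).
\label{eq:rec}
\end{equation}
On $p$ we have $A_0p=(p_1,\ldots,p_{n-1},\lambda p_0)$ and $A_0^np=\lambda p$. We write $\Sigma p=p_0+\cdots+p_{n-1}$. For $p\ge0$,
\[
\Sigma p\le g\cdot p\le g_0\,\Sigma p,\qquad \Sigma(A_0p)=\Sigma p-\kappa p_0 .
\]

We use a further constant $\theta>0$. The quantities $\theta$, $\kappa$, $\varepsilon$, $1/S$, and lastly the distance from $F$ to $F_0$, are chosen in this order, each sufficiently small given $n$ and its predecessors. Constants in $O(\cdot)$ depend only on $n$. We write $o(1)$ for a quantity that the later choices make as small as we wish once $\theta$ and $\kappa$ are fixed.

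Let $K_0=\{0\}$ if $\nu=-1$. If $\nu=1$ let
\[
K_0=\{z\ge0:\ g\cdot p\ge1-2\kappa,\ \ \Sigma p\le3\kappa S,\ \ p_{-1}\le3\kappa S\},
\]
omitting the last condition when $d=n$.

\begin{lemma}\label{le:trap}
Given a neighbourhood of $K_0$, every $F$ close enough to $F_0$ has a compact set $K$ in that neighbourhood such that $F(K)\subset K$ and every bounded set is eventually mapped into $K$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $\kappa$ and $S$. By \eqref{eq:rec}, $p_{k+n}\ge\lambda p_k$, so the negative part of $p_k$ is at most $C\lambda^{k/n}|z|$. Hence $y_k\le S+C\lambda^{k/n}|z|$, and so
\[
|F_0^k(z)|\le C(1+k)\lambda^{k/n}|z|+C .
\]
Thus there is $m$ such that $|F^m(z)|\le\frac12|z|+C$ for all $z$ and all $F$ near $F_0$. A fixed large closed ball $B$ therefore satisfies $F^m(B)\subset B$, and absorbs every bounded set under $F^m$.

The $\omega$-limit set $\Omega$ of $B$ under $F_0$ is compact, satisfies $F_0(\Omega)=\Omega$, and lies in $z\ge0$. If $\nu=-1$, then $y<0$ on $\Omega$, so $\Omega=\{0\}$. Let $\nu=1$. For $z\ge0$ with $g\cdot p=h$, the next value of $g\cdot p$ is at least $\lambda h/g_0+S\max(1-h,0)\ge1-2\kappa$. So $y\le2\kappa S$ on $\Omega$, and after a step with $y\ge0$ we have $\Sigma p\le1+2\kappa S\le3\kappa S$. Steps with $y<0$ do not increase $\Sigma p$, and $n$ in a row multiply it by $\lambda$, so no backward orbit in $\Omega$ consists only of such steps. Hence $\Omega\subset K_0$.

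Now take $K=F^{k}(B)\cup\cdots\cup F^{k+m-1}(B)$, with $k$ large and then $F$ close to $F_0$.
\end{proof}

If $\nu=-1$, then $F(z)=Az$ near $0$ and $A$ has spectral radius less than $1$. This proves Theorem \ref{th:main} for $\mu<0$. From now on $\nu=1$.

We will often prove an implication for $F_0$ on $K_0$ that involves a bounded number of iterates, with closed hypotheses and a strict conclusion. By compactness and Lemma \ref{le:trap}, it then holds for $F$ on $K$.

\section{The growth of line segments}

Let $K^+=K\cap\{y\ge0\}$. For $z\in K^+$ and $k\ge1$, let $Y_k(z)$ be the value of $y$ at $F_L^{k-1}F_R(z)$. This is an affine function of $z$. The return time of $z$ to $K^+$ is the least $k$ with $Y_k(z)\ge0$. Define the cone
\[
\cC=\{v\in\R^d:\ |v|_1\le4|\gamma\cdot v|\}.
\]

\begin{lemma}\label{le:return}
There is $T\ge2n+1$ such that the following hold for $z\in K^+$ and $1\le j,k\le T$.
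\begin{enumerate}
\item[(i)] $Y_T>0$, and every orbit in $K$ reaches $K^+$ within $T$ steps.
\item[(ii)] The derivative of $F_L^{k-1}F_R$ maps $\cC$ into itself, and on $\cC$ it multiplies $|\gamma\cdot v|$ by at least $1/(9\kappa)$.
\item[(iii)] If $Y_{k+n}\le0$ then $Y_k<-1$. If $Y_j\ge0$ and $k\ge j+n$ then $Y_k>1$.
\item[(iv)] If $k>1$, $k\equiv1\pmod n$ and $|Y_k|\le1$, then $Y_j<0$ for all $j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $F_0$ on $K_0$, with strict inequalities in (ii). Let $q_*$ be least with $4\kappa S\lambda^{q_*}\le1$, and put $T=q_*n+1$. Let $p^{(k)}\ge0$ be the $p$-part of $F_L^{k-1}F_R(z)$. Then $\Sigma p\le1$, $p^{(k+n)}=\lambda p^{(k)}$, and $\Sigma p^{(k)}$ is non-increasing in $k$.

(i) We have $g\cdot p^{(T)}\le3\kappa Sg_0\lambda^{q_*}<1$. The same bound holds after $T$ applications of $F_L$ to any point of $K_0$.

(ii) Let $q=\lfloor(k-1)/n\rfloor\le q_*$. The image of $v$ is $v'=A_0^kv-S(\gamma\cdot v)A_0^{k-1}e$, and
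\[
|A_0^kv|_1\le2\lambda^q|v|_1,\qquad |A_0^{k-1}e|_1\le\tfrac52\lambda^q,\qquad \gamma\cdot A_0^{k-1}e\ge\lambda^q .
\]
So for $v\in\cC$,
\[
|v'|_1\le(\tfrac52S+8)\lambda^q|\gamma\cdot v|,\qquad |\gamma\cdot v'|\ge(S-8g_0)\lambda^q|\gamma\cdot v|.
\]
Hence $|v'|_1\le3|\gamma\cdot v'|$. The expansion factor is at least $\frac12S\lambda^{q_*}>\lambda/(8\kappa)>1/(9\kappa)$.

(iii) In the first case $g\cdot p^{(k)}\ge1/\lambda$, so $Y_k<-\kappa S$. In the second $\Sigma p^{(k)}\le\lambda$, so $Y_k\ge S(1-g_0\lambda)>1$.

(iv) Write $k=qn+1$ with $q\ge1$. The first $n-1$ entries of $p^{(k)}$ are $\lambda^qp_1,\ldots,\lambda^qp_{n-1}$, so they sum to at most $\lambda$. Since $\Sigma p^{(k)}=1+o(1)$, the last entry $\lambda p_0^{(k-1)}$ is at least $\kappa-o(1)$. Thus for $j<k$,
\[
g\cdot p^{(j)}\ge\Sigma p^{(k-1)}=\Sigma p^{(k)}+\kappa p_0^{(k-1)}\ge1+\kappa^2-o(1)>1.\qedhere
\]
\end{proof}

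Let $H=\{u\in\R^n:\Sigma u=0\}$ with the Euclidean norm, and let ${\bf 1}=(1,\ldots,1)$. We use the affine coordinates $(y,u,s)$, where
\[
u=100n\Big(p-\frac{\Sigma p}{n}{\bf 1}\Big)\in H,\qquad s=\frac{\theta}{2}\,p_{-1},
\]
and $s$ is absent if $d=n$. We need four kinds of line segment.
\begin{itemize}
\item An {\em expanding} segment is a non-trivial segment in $K^+$ with direction in $\cC$.
\item A {\em full} segment is a segment in $K$, with direction in $\cC$, on which $y$ has range $[-1,1]$.
\item A {\em horizontal} segment is the graph of an affine function of $y\in[-1,1]$ with $|u|,|s|\le\frac12$.
\item A {\em core} segment is both full and horizontal.
\end{itemize}
We say that an iterate maps a segment {\em affinely} if the whole segment follows one itinerary. For an expanding segment, Lemma \ref{le:return}(ii) shows that $y$ is non-constant on each intermediate image. Its interior points then avoid the switching manifold during these steps.

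\begin{lemma}\label{le:steer}
There is $k_0$ such that, for every full segment $I$ and every $k\ge k_0$, $F^k$ maps a subsegment of $I$ affinely onto a core segment.
\end{lemma}

\begin{proof}
Let $q\in\{1,2\}$. At the point of $I$ with $y=0$ we have $\Sigma p^{(qn+1)}\le\lambda+o(1)$, so $Y_{qn+1}>1$. At the point with $y=1$ we have $\Sigma p^{(qn+1)}>\frac32$, so $Y_{qn+1}<-1$. By Lemma \ref{le:return}(iv), $F^{qn+1}$ maps a subsegment between these points affinely onto a full segment.

For $q=1$, both the starting point and its image have $\Sigma p=1+o(1)$. So the image is $\Psi(p)+o(1)$, where
\[
\Psi(p)=(\lambda p_1,\ldots,\lambda p_{n-1},\lambda p_0+\kappa).
\]
This is a $\lambda$-contraction whose fixed point has entries $\kappa\lambda^{n-1-j}/(1-\lambda^n)=\frac1n+O(\kappa)$. After sufficiently many repetitions with $q=1$, the full segment therefore has $|u|\le\frac12$. It also has $|p_{-1}|\le2$, so it is a core segment.

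Since $n+1$ and $2n+1$ are coprime, every large $k$ equals $i(2n+1)+i'(n+1)$ with $0\le i\le n$ and $i'$ large. Use $q=2$ for the first $i$ repetitions and $q=1$ for the rest.
\end{proof}

\begin{lemma}\label{le:grow}
There is $c>0$ such that every expanding segment $I$ contains non-overlapping subsegments, of total length at least $c|I|$, each of which is mapped affinely onto a core segment by some iterate.
\end{lemma}

\begin{proof}
The points of an expanding segment with a given return time form an interval. Call the segment {\em long} if more than $3n$ return times occur on it.

A long segment has points $z_1,z_2$ whose return times satisfy $\rho_2-\rho_1\ge3n$. Choose $k\equiv1\pmod n$ with $\rho_1+n\le k<\rho_2-n$. By Lemma \ref{le:return}(iii), $Y_k(z_1)>1$ and $Y_k(z_2)<-1$. By Lemmas \ref{le:return}(iv) and \ref{le:steer}, a subsegment is mapped affinely onto a core segment in at most $T+k_0$ steps. As $F$ is Lipschitz and $K$ is bounded, this subsegment occupies at least a fixed fraction $c$ of the long segment.

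If $I$ is not long, cut it according to return time and apply the return map to each piece. This gives at most $3n$ expanding segments. Repeat with those that are not long. After $i$ generations at most $(3n)^i$ subsegments of $I$ remain, and by Lemma \ref{le:return}(ii) each has length at most a constant times $(9\kappa)^i$. Since $27n\kappa<1$, their total length tends to zero. So, up to a null set, $I$ is a union of subsegments mapped affinely onto long segments.
\end{proof}

\section{Prescribing the centre dynamics}\label{sec:blocks}

For a subspace $E\subset H$, write $u=u_E+u_{E^\perp}$. For $a\in H$ with $|a|\le1$, put
\[
\Phi_{E,a}(u)=2u_E+\tfrac12u_{E^\perp}+a .
\]
For a word $w$ in the letters $L$ and $R$, let $F_w$ be the composition of the corresponding pieces, read from left to right. A point {\em follows} $w$ if its orbit has this itinerary and avoids $y=0$ while doing so.

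\begin{lemma}\label{le:block}
There are words $w(E,a)$, drawn from one finite set of concatenations of $R,RL,\ldots,RL^{n-1}$, with the following property. Let $w=w(E,a)$ and
\begin{equation}
|y'|\le1,\qquad|u|\le10,\qquad|s|\le1.
\label{eq:domain}
\end{equation}
Then there is exactly one $y$ for which $F_w(y,u,s)$ has the form $(y',u',s')$. The point $(y,u,s)$ follows $w$, and
\begin{equation}
|y|<\theta,\qquad|u'-\Phi_{E,a}(u)|<\theta,\qquad|s'|<\theta .
\label{eq:block}
\end{equation}
\end{lemma}

We call these words {\em blocks}.

\begin{proof}
The maps $\Phi_{E,a}$ form a compact family. It is therefore enough to treat finitely many of them, with $\theta/2$ in the middle inequality. The conclusion is then an open condition, so we may take $F=F_0$. We first study the limit $S=\infty$, in which $g\cdot p=1$ at each letter $R$.

\medskip\noindent{\em Step 1: single excursions.}
For $1\le k\le n$, the word $RL^{k-1}$ acts in this limit by
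\[
M_kp=A_0^kp+tA_0^{k-1}e,\qquad t=\frac{g\cdot p-g\cdot A_0^kp}{g_{n-k}} .
\]
The kick $t$ is the value of $y$ that preserves $g\cdot p$. Let $\Pi p=(p_1,\ldots,p_{n-1},p_0)$. With basis vectors $e_i$ and indices taken modulo $n$, define
\[
G_{ik}\,p=\sum_{j=1}^{k-1}p_{i+j}\,(e_i-e_{i+j}),\qquad G=\sum_{i=0}^{n-1}\sum_{k=2}^nG_{ik}.
\]
At $\varepsilon=0$ we have $t=\kappa(p_0+\cdots+p_{k-1})$ and $M_k=\Pi^k(I+\kappa G_{0k})$. After $j$ steps, $1\le j<k$, the sum of the entries is $\Sigma p+\kappa(p_j+\cdots+p_{k-1})$. Hence for small $\varepsilon$, if $g\cdot p=1$ and all entries of $p$ are at least $\frac1{4n}$, then
\begin{equation}
\frac{\kappa}{5n}<t<2\kappa,\qquad 1+\frac{\kappa}{5n}<g\cdot p^{(j)}<\frac32\quad(1\le j<k).
\label{eq:adm}
\end{equation}
For $0\le i<n$ and $2\le k\le n$, the word
\[
W_{ik}=R^i\,(RL^{k-1})\,R^{2n-i-k}
\]
acts as $I+\kappa G_{ik}+O(\varepsilon)$.

Next, $M_1p=(p_1,\ldots,p_n)$ with $g\cdot M_1p=g\cdot p$. Since $g_{n-1}=1$ and $g_{j-1}-g_j=\varepsilon(n-j)$,
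\[
p_n=p_0-\varepsilon\sum_{j=1}^{n-1}(n-j)(p_j-p_0).
\]
Also $(Gp)_i=\sum_{j=1}^{n-1}(n-j)(p_{i+j}-p_i)$. Thus the word $R^n$ acts as $I-\varepsilon G+O(\varepsilon^2)$.

\medskip\noindent{\em Step 2: combining excursions.}
The map $\Phi_{E,a}$ is the time-one map of the affine flow
\[
u\mapsto 2^\tau u_E+(2^\tau-1)a_E+2^{-\tau}u_{E^\perp}+2(1-2^{-\tau})a_{E^\perp}.
\]
On the hyperplane $\Sigma p=1$ this flow is $p\mapsto e^{\tau Z}p$, for a matrix $Z$ with zero column sums. If initially $|u|\le10$, then $|u|\le21$ for $0\le\tau\le1$, so all entries of $p$ exceed $\frac1{2n}$.

The matrices $G_{i,k+1}-G_{ik}=(e_i-e_{i+k})e_{i+k}^{\sf T}$, $1\le k<n$, form a basis of the matrices with zero column sums. So the $G_{ik}$ with $k\ge2$ also form a basis. Adding a large multiple of $G$ to $Z$ makes all its coefficients positive. That is,
\[
Z=\sum_{i,k}c_{ik}G_{ik}-c_*G,\qquad c_{ik}>0,\quad c_*>0 .
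\]
By the Lie product formula,
\[
\Big(e^{-c_*G/\ell}\prod_{i,k}e^{c_{ik}G_{ik}/\ell}\Big)^{\ell}\to e^Z\qquad(\ell\to\infty),
\]
and the partial products, including fractions of a factor, stay uniformly close to the path $e^{\tau Z}$.

Fix a large $\ell$. Replace each factor $e^{c_{ik}G_{ik}/\ell}$ by $\lfloor c_{ik}/(\ell\kappa)\rfloor$ copies of $W_{ik}$, and each factor $e^{-c_*G/\ell}$ by $\lfloor c_*/(\ell\varepsilon)\rfloor$ copies of $R^n$. This defines $w$. The number of words $W_{ik}$ does not depend on $\varepsilon$, so the replacement error tends to zero as first $\varepsilon\to0$ and then $\kappa\to0$. With our order of constants, $w$ therefore acts on $|u|\le10$ as $\Phi_{E,a}$, with error less than $\theta/4$. Within one word $W_{ik}$ or $R^n$, the entries of $p$ are permuted and changed by $O(\kappa)$. So they exceed $\frac1{4n}$ at every letter $R$, and \eqref{eq:adm} holds throughout $w$.

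\medskip\noindent{\em Step 3: finite $S$.}
The word $w$ is now fixed. Let it consist of $m$ excursions, let $t_0,\ldots,t_{m-1}$ be the values of $y$ at their starts, and put $t_m=y'$. The initial $p$ is determined by $u$ and $g\cdot p=1-t_0/S$. The unknowns $t_0,\ldots,t_{m-1}$ must satisfy the $m$ linear equations stating that $g\cdot p=1-t_i/S$ after the $i$th excursion.

At $1/S=0$ this system is triangular with diagonal entries $g_{n-k}\ge1$, and its solution consists of the kicks of Step 1. For large $S$ it thus has a unique solution, which converges to these kicks uniformly on \eqref{eq:domain}. By \eqref{eq:adm} the point follows $w$, with $0<y<2\kappa<\theta$, and its image has $|p_{-1}|<2$. Together with Step 2 this gives \eqref{eq:block}.
\end{proof}

\section{Blenders and heterodimensional cycles}\label{sec:blend}

Fix $E\subset H$. Split points as $z^+=(y,u_E)$ and $z^-=(u_{E^\perp},s)$, use the maximum of the norms of the four components, and let
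\[
Q_E=\{|y|,|s|\le1,\ \ |u_E|,|u_{E^\perp}|\le3\}.
\]
By Lemma \ref{le:block}, the relation $z'=F_{w(E,a)}(z)$ can be written as
\begin{equation}
z^+=\big(0,\tfrac12(u'_E-a_E)\big)+O(\theta),\qquad
(z')^-=\big(\tfrac12u_{E^\perp}+a_{E^\perp},0\big)+O(\theta).
\label{eq:cross}
\end{equation}
The errors are affine functions of $(y',u,s)$ that are bounded by $\theta$ on \eqref{eq:domain}, so they are $\theta$-Lipschitz.

Given a bi-infinite sequence of blocks $w(E,a_k)$, the equations \eqref{eq:cross} define a $\frac23$-contraction on sequences in $Q_E$. Its fixed point is the unique orbit that follows these blocks and lies in $Q_E$ at the start of each. Let $\Gamma_E$ be the union of all these $F$-orbits.

The same argument applies to one-sided sequences. Prescribing the future blocks and varying $z_0^-$ gives a {\em local stable disc}. Prescribing the past blocks and varying $z_0^+$ gives a {\em local unstable disc}. These discs are affine graphs. Comparison with the error-free equations shows that they lie within $O(\theta)$ of discs $z^+={\rm const}$ and $z^-={\rm const}$, respectively.

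By the contraction property, the influence of a block or boundary condition $\ell$ places away is $O((2/3)^\ell)$. Hence the discs contract exponentially in forward and backward time, respectively, and depend continuously on the sequence. So $\Gamma_E$ is a compact hyperbolic set of index $1+\dim E$. It is transitive because it is coded by a full shift, and it varies continuously with $F$.

Let $P_E$ be the periodic point that follows $w_E=w(E,0)$ repeatedly. It lies within $O(\theta)$ of the origin, and its local discs lie within $O(\theta)$ of $z^+=0$ and $z^-=0$. Replacing the distant past of a sequence by copies of $w_E$ shows that
\begin{equation}
\text{every local unstable disc of $\Gamma_E$ lies in $\overline{W^u(P_E)}$.}
\label{eq:trunc}
\end{equation}
Likewise, every local stable disc is a limit of local stable discs contained in $W^s(P_E)$. Here $W^u(P_E)$ and $W^s(P_E)$ refer to the whole periodic orbit.

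Write $O$ for the zero subspace, and define
\[
\Lambda=\overline{W^u(P_O)} .
\]
Let $I_0$ be the part of the local unstable segment of $P_O$ that $F_{w_O}$ maps onto the whole of that segment. Then $W^u(P_O)=\bigcup_{k\ge0}F^k(I_0)$. By Lemma \ref{le:trap}, $I_0\subset K$, so $\Lambda$ is compact and $F(\Lambda)=\Lambda$. The closed cone $\cC$ has non-empty interior and is invariant under $DF_{w_O}$, so it contains the direction of $I_0$. Thus $I_0$ is an expanding segment.

A {\em vertical} segment is the graph of an affine function of $s\in[-1,1]$ with $|y|,|u|\le1$. When $d=n$ this means a single point with $|y|,|u|\le1$. The next lemma is the blender property.

\begin{lemma}\label{le:blend}
(i) For every $E$, every horizontal segment meets a local stable disc of $\Gamma_E$.
(ii) Every vertical segment meets a local unstable disc of $\Gamma_O$, and hence meets $\Lambda$.
\end{lemma}

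\begin{proof}
(i) Let $u_*$ be the value of $u$ on the segment at $y=0$, and take $a=-\Phi_{E,0}(u_*)$, so that $|a|\le1$. For each $y'\in[-1,1]$, the equation for $y$ in \eqref{eq:cross} has a solution on the segment with $|y|\le\theta$. There $u=u_*+O(\theta)$, so $u'$ and $s'$ are $O(\theta)$. Thus a subsegment follows $w(E,a)$ and is mapped onto a horizontal segment. Repeating gives nested subsegments, whose common point lies on a local stable disc.

(ii) Write the segment as $(y(s'),u(s'),s')$, and take $a=u(0)$ and $w=w(O,a)$. For given $s\in[-1,1]$, the point $(y,u,s)$ maps into the segment when
\[
u=2\big(u(s')-a\big)+O(\theta),\qquad s'=O(\theta),
\]
with $y$ given by Lemma \ref{le:block}. The right-hand sides map $\{|u|\le1,\ |s'|\le\theta\}$ continuously into itself. So there is a solution, and it has $y,u=O(\theta)$. The solutions for $s=\pm1$ are joined by a vertical segment that follows $w$ and is mapped into the given one. Repeating gives a point of the given segment whose backward orbit follows blocks in $Q_O$. It lies in $\Lambda$ by \eqref{eq:trunc}.
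\end{proof}

When $d=n+1$ we also need the strong stable direction.

\begin{lemma}\label{le:ss}
Let $d=n+1$. For every infinite itinerary there is a vector $v\ne0$ with $|v_y|,|v_u|\le\theta|v_s|$ whose image under the first $k$ Jacobian matrices has norm at most $\theta^k|v|$, for all $k$.
\end{lemma}

\begin{proof}
Write $v=(\hat v,v_s)$. For $F_0$, each Jacobian has the form $v\mapsto(B\hat v,\beta\cdot\hat v)$ with $B$ invertible. Choose $\eta\le\theta$ so that, for both Jacobians, $|B\hat v|-\eta|\beta\cdot\hat v|$ is at least a positive multiple of $|\hat v|$. Now let $F$ be close to $F_0$. If the image of $v$ lies in the cone $|\hat v|\le\eta|v_s|$, then $|\hat v|/|v|$ is at most a constant times the distance from $F$ to $F_0$. So $v$ lies in the cone, and its image has norm at most $\eta|v|$. Pull back the $s$-axis by the first $k$ Jacobians, normalise, and take a limit point as $k\to\infty$.
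\end{proof}

\begin{lemma}\label{le:inside}
For every $E$, both $W^u(P_E)$ and $\Gamma_E$ are contained in $\Lambda$.
\end{lemma}

\begin{proof}
Let $z$ be an interior point of the local unstable disc of $P_E$. Its preimages $z_{-\ell}=F_{w_E}^{-\ell}(z)$ tend to $P_E$. If $d=n$, then $z_{-\ell}\in\Lambda$ for large $\ell$ by Lemma \ref{le:blend}(ii), so $z\in\Lambda$.

If $d=n+1$, apply Lemma \ref{le:ss} to the itinerary $w_Ew_E\cdots$. The line through $z_{-\ell}$ in direction $v$ contains a vertical segment, and so contains a point $\tilde z\in\Lambda$ with $|s|\le1$. The points $F_{w_E}^i(\tilde z)$ lie within $2\theta^i$ of $z_{-\ell+i}$, so for large $\ell$ they satisfy \eqref{eq:domain} at each of the $\ell$ blocks. Hence $\tilde z$ follows $w_E^\ell$, and $z$ lies within $2\theta^\ell$ of $\Lambda$. Thus $z\in\Lambda$.

So $W^u(P_E)\subset\Lambda$, and \eqref{eq:trunc} gives $\Gamma_E\subset\Lambda$.
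\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(c) and (d)]
Fix subspaces $E_j$ of dimension $j-1$ and put $\Gamma_j=\Gamma_{E_j}$. The local unstable disc of $P_{E_i}$ lies in $\Lambda$, and its slice $u_{E_i}=0$ is a horizontal segment. By Lemma \ref{le:blend}(i) this segment meets $W^s(\Gamma_j)$, which proves (c). For (d), $W^u(P_O)$ is one-dimensional, while $\Lambda$ contains the $n$-dimensional local unstable disc of $P_H$.
\end{proof}

\section{The fate of almost every orbit}

\begin{lemma}\label{le:full}
Let $X\subset\R^d$ be a Borel set with $F^{-1}(X)\subset X$. If $X$ occupies at least a fixed positive fraction of every core segment, then $X$ has full Lebesgue measure.
\end{lemma}

\begin{proof}
By Lemma \ref{le:grow}, $X$ occupies at least a fixed positive fraction of every expanding segment. Subsegments of expanding segments are expanding, so by the Lebesgue density theorem $X$ has full measure in each of them.

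By Lemmas \ref{le:trap} and \ref{le:return}(i), $\R^d$ is a countable union of convex sets, each mapped into $K^+$ by an iterate that is affine and invertible on it. Each image is a union of parallel segments with direction in $\cC$. Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $V$ be an open set meeting $\Lambda$. Some iterate maps a neighbourhood of an interior point of the local unstable segment of $P_O$ into $V$. By \eqref{eq:cross}, every horizontal segment has a subsegment that follows $w_O^\ell$ and is mapped onto a horizontal segment within $O((2/3)^\ell)$ of that local unstable segment. Hence there are $k_V$ and $c_V>0$ such that
\begin{equation}
\text{$F^{k_V}$ maps a fraction at least $c_V$ of every horizontal segment into $V$.}
\label{eq:hit}
\end{equation}

{\em Mixing.} Any open set $U$ meeting $\Lambda$ contains $F^i(I)$ for some $i$ and some subsegment $I\subset I_0$. By Lemmas \ref{le:grow} and \ref{le:steer}, $F^k(I)$ contains a core segment for all large $k$. By \eqref{eq:hit}, $F^k(U\cap\Lambda)$ meets $V$ for all large $k$.

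{\em Almost every orbit accumulates on all of $\Lambda$.} By \eqref{eq:hit} and Lemma \ref{le:full}, almost every orbit enters $V$. Preimages of null sets are null, so almost every orbit does so infinitely often. Letting $V$ range over a countable base gives $\omega(z)\supset\Lambda$ almost everywhere.

{\em Almost every orbit converges to $\Lambda$.} We apply Lemma \ref{le:full} to the set $X$ of points whose orbits converge to $\Lambda$. If $d=n$, every core segment lies in $\Lambda$ by Lemma \ref{le:blend}(ii).

Let $d=n+1$, and let $I$ be the part $\frac14\le y\le\frac34$ of a core segment, parametrised by $y$. For each $k$, $I$ splits into at most $2^k$ intervals according to the first $k$ letters of the itinerary. On each, $y\circ F^k$ is affine with slope of modulus at least $1$, by Lemma \ref{le:return}(ii). So the points of $I$ with $|y(F^kz)|\le2\theta^k$ for some $k\ge1$ have measure at most $\sum_{k\ge1}4(2\theta)^k<\frac14$.

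Let $z$ be any other point of $I$, and take $v$ from Lemma \ref{le:ss} for its itinerary. The line through $z$ in direction $v$ contains a vertical segment lying in $y>0$. By induction, the $k$th image of this segment lies within $2\theta^k$ of $F^k(z)$ and so does not meet $y=0$. The segment contains a point of $\Lambda$ by Lemma \ref{le:blend}(ii), so $z\in X$. Thus $X$ occupies at least one eighth of every core segment.
\end{proof}

\section{Periodic points of every index}

We use the Birkhoff--Smale theorem in the following form. Suppose that finitely many hyperbolic periodic orbits of the same index are joined in a loop by transverse heteroclinic orbits, and that the map is a local diffeomorphism near their union. Then every point of the loop is a limit of hyperbolic periodic points of that index, and these lie in the closure of the unstable manifold of each of the given orbits. This follows from the inclination lemma and the homoclinic theorem; see \cite{KaHa95}, and \cite{StWa90} for non-invertible maps. It applies to $F$ when the loop avoids the switching manifold.

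The difficulty in (b) is that we have no control over the centre directions along a general orbit. We therefore choose the future of the orbit first, and then choose a subspace $E$ for its past that is transverse to the result.

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Fix $j$. Since the images of $I_0$ are dense in $\Lambda$, it suffices to show that every subsegment $I\subset I_0$ contains a limit of periodic points of index $j$ belonging to $\Lambda$.

\medskip\noindent{\em Step 1: the future.}
By Lemmas \ref{le:grow} and \ref{le:blend}(i), some $z\in I$ is mapped into the interior of a local stable disc of $\Gamma_j$, along an orbit that avoids the switching manifold. Pulling this disc back gives a small affine disc $D$ through $z$, of dimension $d-j$. Let $\cT$ be its tangent space. The local stable disc has slope $O(\theta)$, so it is not tangent to any horizontal segment. Hence $\cT$ does not contain the direction of $I$.

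Write $v=v^u+v^s$ for the splitting into the unstable and stable spaces of $N=DF_{w_O}$. The unstable space is the direction of $I$, so there is $C$ such that
\begin{equation}
|v^u|\le C|v^s|\qquad\text{for all }v\in\cT .
\label{eq:angle}
\end{equation}

\medskip\noindent{\em Step 2: the past.}
Let $z_{-\ell}=F_{w_O}^{-\ell}(z)$, which lies within $O(\theta)$ of the origin, and let $\cT_\ell=N^{-\ell}\cT$. By \eqref{eq:angle}, the angle between $\cT_\ell$ and the stable space of $N$ tends to zero. So for large $\ell$ every $v\in\cT_\ell$ has $|v_y|\le O(\theta)|v|$.

The space $\cT_\ell$ consists of the vectors with bounded images along the forward orbit of $z_{-\ell}$. If $d=n+1$, it therefore contains the vector of Lemma \ref{le:ss}. In either case $\cT_\ell$ is $O(\theta)$-close to $\{y=0,\ u\in M\}$ for some subspace $M\subset H$ of dimension $n-j$.

Put $E=M^\perp$, which has dimension $j-1$. The local unstable disc of $P_E$ is $O(\theta)$-close to $\{u\in E,\ s=0\}$. So it meets the affine space $z_{-\ell}+\cT_\ell$ transversally, at a point $z_{-\ell}+v$ with $|v|=O(\theta)$.

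For $0\le i\le\ell$ we have $|N^iv^s|=O(\theta(2/3)^i)$. By \eqref{eq:angle},
\[
|N^iv^u|\le|N^\ell v^u|\le C|N^\ell v^s|,
\]
which tends to zero as $\ell\to\infty$. So for large $\ell$ the points $z_{-\ell+i}+N^iv$ all lie within $O(\theta)$ of the origin. By Lemma \ref{le:block}, $z_{-\ell}+v$ follows $w_O^\ell$. Its image $z+N^\ell v$ lies in $D$ and is arbitrarily close to $z$.

The local stable disc of Step 1 is a limit of discs in $W^s(P_{E_j})$, and transverse intersections persist. Hence there is a transverse heteroclinic orbit from $P_E$ to $P_{E_j}$ that avoids the switching manifold and passes as close to $z$ as we wish.

\medskip\noindent{\em Step 3: closing the loop.}
Suppose $E'$ and $E''$ have the same dimension and are sufficiently close. By the estimates of \S\ref{sec:blend}, the local unstable disc of $P_{E'}$ meets the local stable disc of $P_{E''}$ transversally. The resulting orbit follows blocks, so it avoids the switching manifold. The Grassmannian of $(j-1)$-dimensional subspaces of $H$ is connected, so a finite chain of such orbits leads from $P_{E_j}$ to $P_E$.

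With Step 2 this gives a transverse loop of index $j$ passing as close to $z$ as we wish. The Birkhoff--Smale theorem provides periodic points of index $j$ arbitrarily close to $z$. They lie in $\overline{W^u(P_E)}$, and hence in $\Lambda$ by Lemma \ref{le:inside}.
\end{proof}

\section{Discussion}

Theorem \ref{th:main} shows that the phenomena indicated numerically in \cite{GlSi22} are robust features of the BCNF, and that one switching manifold suffices for them. The two kinds of word in \S\ref{sec:blocks} explain why. Excursions into the left half-space average the centre coordinates, while long stays in the right half-space slowly undo this averaging. Together they generate arbitrary affine motions of the centre coordinates, so all indices occur in one attractor.

The result has three limitations. First, the thresholds for $\kappa$, $\varepsilon$ and $S$ have not been evaluated, and the theorem does not cover the particular parameter values plotted in \cite{GlSi22}. Second, $\Lambda$ attracts almost every point of $\R^d$, but we have not shown that it is asymptotically stable. Third, we have treated the piecewise-linear map only. Extending the proof to maps with higher-order terms would require curved versions of the segment estimates and control of distortion.

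\end{document}
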